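# Decoding the input of a neuron with jumps: an inverse first passage time analysis

Claude

*Autonomous unpublished manuscript*

**Abstract.** We ask whether the law of the inter-spike interval determines the input of an integrate-and-fire neuron when the distribution of the inhibitory jumps is completely unknown. For the Jacobi processes with jumps of D'Onofrio, Patie and Sacerdote, we prove that the law of a single first passage time determines the whole generator. This holds for all but countably many reset values, and for every reset value once the effective time constant is given. The jump measure is recovered by an explicit limit along the spike train. For the leaky integrate-and-fire model driven by a spectrally negative Lévy process, we prove uniqueness for every input with a Gaussian part or a finite jump measure. We also show that uniqueness fails in general: infinitely many inputs share the inter-spike law of a $1/2$-stable inhibition. Exponentially distributed excitatory jumps are treated as well. Our approach turns martingale identities into linear equations for the unknown input, whose kernels are computed from the spike train.

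## 1. Introduction

In an integrate-and-fire model, the membrane potential of a neuron follows a Markov process driven by the synaptic input. A spike is emitted when the potential reaches a threshold, and the potential then restarts from a reset value. Under a stationary input the spikes form a renewal process. All that they can say about the input is therefore contained in one probability law, that of the first passage time from the reset to the threshold.

Much work has gone into computing this law when the inhibitory inputs are too large for a diffusion approximation. For Stein's model [17] with arbitrary downward jumps, its Laplace transform was found by Hadjiev [9] and Novikov [12]. Exponential upward jumps were added in [3, 15], see also [13]. D'Onofrio, Patie and Sacerdote [8] computed it for Jacobi processes with jumps, which account for reversal potentials and state-dependent inputs. In all these models the input has an infinite-dimensional component, the jump measure.

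A main motivation for these computations is the idea that the intervals encode the input. Whether they do is an inverse problem, of a kind raised for diffusions by Capocelli and Ricciardi [5]. Estimation from intervals goes back to Tuckwell and Richter [18], and has dealt with finitely many parameters. Vilela and Lindner [20] proved that the mean and variance of a white noise input are identifiable. In infinite dimension, the known results need further information. Bal and Chou [2] recover a coefficient of a diffusion from one exit time law when the coefficients are known on half of the domain. The characterizations of Vidmar [19] use all starting points and levels. Buterin [4] recovers a convolution kernel from a full spectrum, but a passage time law only gives a quotient of two characteristic functions, in which eigenvalues may cancel. We know of no result that recovers the jump measure of a leaky model from one passage time law.

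We obtain the following results.

- In the Jacobi model of [8], the inter-spike law determines the noise, both drift parameters and the jump measure, for all but countably many reset values. For every reset value, one additional scalar suffices, and there is a reconstruction formula (Theorem 3.1).
- In Stein's model with downward jumps, the law determines the input whenever the latter has a Gaussian part, a finite jump measure, or sufficiently many small jumps (Theorem 4.1).
- Between these cases uniqueness can fail (Theorem 4.2).
- In the subthreshold model with exponential excitatory jumps of known mean, the law determines the excitatory rate and the whole inhibitory input (Theorem 4.3).

Our starting point is a martingale identity at the passage time. For Stein's model it is the one that underlies [16, 12, 3]. For the Jacobi model we derive it from a duality with a killed geometric Brownian motion. Its first Taylor coefficients are analogues of the moment identities that Ditlevsen and Lansky [7] use for estimation. We regard the identity as a linear equation for a function that encodes the input, with an observable kernel. Identifiability then becomes a Liouville property of this kernel.

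Section 2 describes the models. Section 3 treats the Jacobi model and Section 4 treats Stein's model. The counterexample is constructed in Appendix A. Readers mainly interested in the modeling may skip Sections 3.2 and 4.2.

## 2. Two neuronal models with jumps

The reset and the threshold are regarded as known. We write $T$ for the first passage time and $\mathcal L(q)=\mathbb E[e^{-qT}]$. The spike times $S_0=0<S_1<\dots$ have independent increments distributed as $T$, and $N_t$ is the number of spikes in $(0,t]$. A tilde marks the objects attached to a second input.

### 2.1. The Jacobi model

After rescaling the reversal potentials to $0$ and $1$, the potential $Y$ of [8] is the Feller process on $[0,1]$, constructed in [6], whose generator acts on polynomials by

$$\mathcal Jf(v)=\frac{\sigma^2}{2}v(1-v)f''(v)+(\mu-\lambda v)f'(v)+\frac1v\int_0^\infty\big(f(e^{-r}v)-f(v)\big)\Pi(dr).$$

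Let $\Theta$ be the set of inputs $\vartheta=(\sigma,\lambda,\mu,\Pi)$ such that $\sigma>0$, $\Pi$ is a finite measure on $(0,\infty)$, and

$$\lambda>\mu>\frac{\sigma^2}{2}+\int_0^\infty r\,\Pi(dr).$$

The reset is $y$ and the threshold is $a$, with $0<y<a<1$. Put $\varsigma=\sigma^2/2$, $\overline\Pi(r)=\Pi((r,\infty))$ and

$$\lambda_k=\varsigma k(k-1)+\lambda k,\qquad \phi(k)=k-1+\frac1\varsigma\Big(\mu-\int_0^\infty e^{-kr}\overline\Pi(r)\,dr\Big),\qquad W_\phi(n+1)=\prod_{k=1}^n\phi(k).$$

Then $\phi(k)>k$, and

$$\mathcal Jv^n=\varsigma n\phi(n)v^{n-1}-\lambda_nv^n.\tag{2.1}$$

Since $\Pi$ is finite, $\phi(k)=k-1+\mu/\varsigma+O(1/k)$. Hence, with $(\cdot)_n$ the rising factorial,

$$\lim_{n\to\infty}\frac{W_\phi(n+1)}{(\mu/\varsigma)_n}\quad\text{exists in }(0,\infty).\tag{2.2}$$

We use three facts from [8, Section 3]. First, $T<\infty$ and $Y_T=a$ almost surely. Second, there is a random variable $\xi\in[0,1]$ with $\mathbb E[\xi^n]=n!/W_\phi(n+1)$. Third,

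$$\mathcal L(q)=\frac{F_q(y)}{F_q(a)},\qquad F_q(v)=\sum_{n\ge0}\frac{v^n}{n!\,W_\phi(n+1)}\prod_{k=0}^{n-1}\frac{q+\lambda_k}{\varsigma}.\tag{2.3}$$

### 2.2. Stein's model

We measure time in membrane time constants and the potential from the threshold, so that

$$dX_t=-X_t\,dt+dL_t,\qquad X_0=-z<0,\qquad T=\inf\{t:X_t\ge0\}.\tag{2.4}$$

Except in Section 4.3, the input $L$ is a Lévy process without upward jumps, with exponent

$$\psi(u)=\log\mathbb E[e^{uL_1}]=\frac{\sigma^2}{2}u^2+bu+\int_0^\infty\big(e^{-ur}-1+ur\mathbf 1_{\{r\le1\}}\big)\Pi(dr).$$

Let $\mathbf N$ be the set of such exponents that are positive for large $u$. In the remaining cases $L$ is nonincreasing and the neuron never fires. We make no moment assumption on $\Pi$, and $T$ may be infinite.

## 3. Jacobi processes with jumps and their inverse first passage time problem

### 3.1. Uniqueness and reconstruction

Consider the entire functions

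$$\mathcal I_\phi(u)=\sum_{n\ge0}\frac{u^n}{n!\,W_\phi(n+1)},\qquad \mathcal I_0(u)=\sum_{n\ge0}\frac{u^n}{n!\,(\mu/\varsigma)_n}.$$

The first is the generalized Bessel function of Patie [14], and the second is its version without jumps. The coefficients of $\mathcal I_\phi$ give $\phi(k)$ for all $k\ge1$. Given $\sigma$ and $\mu$, they determine $\Pi$, by uniqueness in the Hausdorff moment problem.

Let $\beta_t$ be a standard Brownian motion independent of the spike train, and set

$$Z_t=e^{\sigma\beta_t+(\lambda-\varsigma)t},\qquad \Xi_t=(a/y)^{N_t}Z_t.$$

**Theorem 3.1.** *Fix $0<a<1$ and $\vartheta\in\Theta$.*

1. *There is a countable set $\mathcal E$, depending only on $\vartheta$ and $a$, with the following property. For every $y\in(0,a)\setminus\mathcal E$, no other element of $\Theta$ gives $T$ the same law.*
2. *For every $y\in(0,a)$, the law of $T$ determines $\sigma$ and*
$$\gamma=\mu\log\frac ay-(\lambda-\mu)\log\frac{1-y}{1-a}.\tag{3.1}$$
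*Together with $\lambda$, it determines $\vartheta$.*
3. *For every $y\in(0,a)$ there is $C\in(0,\infty)$ such that, for all $u>0$,*
$$\lim_{n\to\infty}\mathbb E\Big[\mathcal I_0(u\,\Xi_{S_n})\exp\Big(-\frac{\varsigma u}{y}\int_0^{S_n}\Xi_t\,dt\Big)\Big]=C\,\mathcal I_\phi(u).\tag{3.2}$$

The left-hand side of (3.2) involves only the spike train and the numbers $\sigma,\lambda,\mu$. The constant $C$ is fixed by $\mathcal I_\phi(0)=1$.

**Remark 3.1.** In [8], $\mu$ is an increasing affine function of the excitatory rate $\nu_e$, and $\lambda-\mu$ is an increasing affine function of the inhibitory rate $\nu_i$. In part 2, the inverse time constant $\lambda$ can thus be replaced by any nontrivial combination of $\nu_e$ and $\nu_i$ with nonnegative weights. If $\sigma^2$ is a known multiple of $\nu_e+\nu_i$, as is customary for this model (see [10]), no side information is needed for any $y$.

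**Remark 3.2.** The denominator in (2.3) cannot always be read off from the poles of $\mathcal L$. Write $\ell(v)=2\arcsin\sqrt v$, and take $\Pi=0$, $\mu=3\sigma^2/4$ and $\lambda=3\sigma^2/2$. Then $F_q(v)=\sinh(\rho\ell(v))/(\rho\sin\ell(v))$ with $\rho^2=q/\varsigma-1$. When $\ell(a)=2\ell(y)$, every zero of the numerator cancels. Parts 2 and 3 cover such cases.

### 3.2. Proof of Theorem 3.1

We begin with an elementary Liouville lemma, which will serve for both models.

**Lemma 3.1.** *Let $K$ be a positive kernel on $(0,\omega)$, where $\omega\le\infty$. Let $f,g$ be positive functions with $Kf=f$ and $g(u)/f(u)\to c\in[0,\infty)$ as $u\uparrow\omega$. Assume that $K^n\big((f+g)\mathbf 1_{(0,m]}\big)\to0$ pointwise for every $m<\omega$. Then $K^ng\to cf$ pointwise. In particular, $g=cf$ if $Kg=g$.*

*Proof.* Given $\varepsilon>0$, there is $m<\omega$ such that $|g-cf|\le\varepsilon f+(1+c)(f+g)\mathbf 1_{(0,m]}$. Apply $K^n$ and let $n\to\infty$. ∎

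With $T$ independent of $Z$, define

$$Kf(u)=\mathbb E\Big[f\Big(\frac ay\,uZ_T\Big)\exp\Big(-\frac{\varsigma u}{y}\int_0^TZ_t\,dt\Big)\Big].$$

**Lemma 3.2.** *We have $K\mathcal I_\phi=\mathcal I_\phi$, and $K^n\mathbf 1_{(0,m]}\to0$ pointwise for every $m<\infty$.*

*Proof.* Take $Z$ independent of $Y$. Put $U=uZ$ and $D_t=\exp(-\varsigma\int_0^tU_s\,ds)$. The process $U^n$ has drift $\lambda_nU^n$. By (2.1) and the product rule,

$$D_tU_t^nY_t^n-\varsigma\int_0^tD_s\big(n\phi(n)U_s^nY_s^{n-1}-U_s^{n+1}Y_s^n\big)ds$$

is a local martingale. Stop it at $\zeta_m=\inf\{t:U_t\ge m\}$, where $m>u$. Divide by $n!\,W_\phi(n+1)$ and sum over $n$. The series converge uniformly and the integrals telescope. Thus $D_t\mathcal I_\phi(U_tY_t)$, stopped at $\zeta_m$, is a bounded martingale, and

$$\mathcal I_\phi(uy)=\mathbb E\big[D_T\mathcal I_\phi(aU_T);T<\zeta_m\big]+\mathbb E\big[D_{\zeta_m}\mathcal I_\phi(mY_{\zeta_m});\zeta_m\le T\big].$$

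The function $V(u)=\sum_nu^n/(n!\,(\lambda/\varsigma)_n)$ solves $\varsigma u^2V''+\lambda uV'=\varsigma uV$. So $D_tV(U_t)$ is a positive supermartingale, and the last term above is at most $V(u)\,\mathcal I_\phi(am)/V(m)$. This tends to $0$ as $m\to\infty$, because $a^n(\lambda/\varsigma)_n/W_\phi(n+1)\to0$. Letting $m\to\infty$ and replacing $u$ by $u/y$ gives the first claim.

For the second, let $s=\lambda/\varsigma-1>0$. Then $\mathbb E[Z_t^{-s}]=1$, so $K$ maps $u^{-s}$ to a function bounded by $(y/a)^su^{-s}$. Hence $K^n\mathbf 1_{(0,m]}(u)\le(m/u)^s(y/a)^{ns}$. ∎

Next we study the dependence on $q$. Put $\bar\lambda=\lambda/\sigma^2-1/2$ and $\rho^2=q/\varsigma-\bar\lambda^2$.

**Lemma 3.3.** *For $0<v<1$, the function $q\mapsto F_q(v)$ is entire, and*

$$|F_q(v)|\le(1-\sqrt v)^{-2\bar\lambda}e^{|\operatorname{Re}\rho|\,\ell(v)}.\tag{3.3}$$

*As $q\to+\infty$, with a constant $C>0$ independent of $v$,*

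$$F_q(v)\sim C\,(qv)^{\frac14-\frac{\mu}{\sigma^2}}(1-v)^{\frac14-\frac{\lambda-\mu}{\sigma^2}}\,e^{\sqrt{2q}\,\ell(v)/\sigma}.\tag{3.4}$$

*Proof.* We have $F_q(v)=\mathbb E[G_q(v\xi)]$, where $G_q(x)={}_2F_1(\bar\lambda+i\rho,\bar\lambda-i\rho;1;x)$. Parseval's identity for two binomial series gives

$$G_q(x)=\frac1{2\pi}\int_{-\pi}^{\pi}|1-\sqrt xe^{i\theta}|^{-2\bar\lambda}\,e^{2\rho\arg(1-\sqrt xe^{i\theta})}\,d\theta.$$

The argument has absolute value at most $\ell(x)/2$, and (3.3) follows.

The argument is maximal at $\theta=-\arccos\sqrt x$. There its second derivative is $-\sqrt{x/(1-x)}$, and the modulus of $1-\sqrt xe^{i\theta}$ is $\sqrt{1-x}$. By Laplace's method, as $\rho\to+\infty$,

$$G_q(x)\sim(4\pi\rho)^{-1/2}x^{-1/4}(1-x)^{1/4-\bar\lambda}e^{\rho\ell(x)}.$$

Let $M$ be a random integer whose law is proportional to the terms of the power series $G_q(v)$. For small $t$ we obtain $\rho^{-1}\log\mathbb E[e^{tM}]\to\ell(ve^t)-\ell(v)$. By Chernoff's bound, $M/\rho$ is close to $v\ell'(v)=\sqrt{v/(1-v)}$, except with probability exponentially small in $\rho$.

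Now $F_q(v)/G_q(v)=\mathbb E[M!/W_\phi(M+1)]$. The sequence $n!/W_\phi(n+1)$ is bounded by $1$, and by (2.2) it is asymptotic to a constant times $n^{1-\mu/\varsigma}$. This gives (3.4). ∎

By (2.3) and (3.4), as $q\to\infty$,

$$\log\mathcal L(q)=-\frac{\sqrt{2q}}{\sigma}\big(\ell(a)-\ell(y)\big)+\frac14\log\frac{y(1-y)}{a(1-a)}+\frac{\gamma}{\sigma^2}+o(1).\tag{3.5}$$

Two inputs with the same law of $T$ therefore have the same $\sigma$ and the same $\gamma$. The next two lemmas deal with $\lambda$.

**Lemma 3.4.** *Suppose that $q\mapsto F_q(y)$ and $q\mapsto F_q(a)$ have no common zero, and that $\tilde\vartheta\in\Theta$ gives $T$ the same law as $\vartheta$. Then there is a polynomial $R$, of degree $d=(\mu-\tilde\mu)/\sigma^2$, such that*

$$\tilde F_q(y)=R(q)F_q(y),\qquad\tilde F_q(a)=R(q)F_q(a).\tag{3.6}$$

*Proof.* The identity $\tilde F_q(y)F_q(a)=F_q(y)\tilde F_q(a)$ holds for all complex $q$. So (3.6) holds with an entire function $R$.

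By (3.3), the even entire functions $\zeta\mapsto F_{-\zeta^2}(a)$ and $\zeta\mapsto\tilde F_{-\zeta^2}(a)$ are of exponential type and bounded on the real axis. Such functions have completely regular growth, with indicator a multiple of $|\sin\theta|$ [11, Chapter V]. By (3.4), the multiple is $\sqrt2\,\ell(a)/\sigma$ for both.

An entire quotient of functions of exponential type is of exponential type. Indicators add when one factor has completely regular growth [11, Chapter III]. Hence $R(-\zeta^2)$ has exponential type zero.

By (3.4), $R(q)$ is asymptotic to a positive constant times $q^{(\mu-\tilde\mu)/\sigma^2}$ as $q\to+\infty$. So $R(-\zeta^2)$ is polynomially bounded on a line. By the Phragmén–Lindelöf principle it is a polynomial. ∎

**Lemma 3.5.** *Fix $\vartheta$, $a$ and an integer $d\ge1$. There are only countably many $y\in(0,a)$ for which (3.6) holds for some $\tilde\vartheta\in\Theta$ and some polynomial $R$ of degree $d$.*

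*Proof.* For such a $y$ the two laws agree, so $\tilde\sigma=\sigma$ and $\tilde\gamma=\gamma$. By (3.4), $\tilde\mu=\mu-d\sigma^2$. Then (3.1) gives $\tilde\lambda=-\Lambda(y)$, where

$$\Lambda(y)=d\sigma^2\Big(1+\frac{\log(a/y)}{\log\frac{1-y}{1-a}}\Big)-\lambda.$$

Put $q_k=k\Lambda(y)-\varsigma k(k-1)$ and $P_j(q)=\prod_{k<j}(q-q_k)$. Write $F(v)[q_j,\dots,q_n]$ for the divided difference of $q\mapsto F_q(v)$.

By (2.3), $\tilde F_q(v)=\sum_nc_nv^nP_n(q)$, with $c_n$ independent of $v$. Consequently

$$\tilde F(y)[q_0,\dots,q_n]=(y/a)^n\,\tilde F(a)[q_0,\dots,q_n].$$

Expand $R=\sum_{j=0}^dr_jP_j$ and use (3.6). We get $\sum_jM_{nj}r_j=0$ for all $n$, where $M_{nj}=0$ for $j>n$ and

$$M_{nj}=F(y)[q_j,\dots,q_n]-(y/a)^nF(a)[q_j,\dots,q_n],\qquad j\le n.$$

Thus $y$ is a zero of

$$\Delta(y)=\det\big(y^{j-n}M_{nj}\big)_{1\le n\le d+1,\;0\le j\le d}.$$

This function is defined and real analytic on all of $(0,a)$, and it does not involve $\tilde\vartheta$. It remains to show that it is not identically zero.

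Let $y\downarrow0$. Then $\Lambda=\Lambda(y)$ is asymptotic to a positive multiple of $\log(1/y)$, and $q_k=k\Lambda+O(1)$. By (3.3), $F_q(y)$ is uniformly bounded on $|q|\le1/y$. Cauchy's formula then gives

$$F(y)[q_j,\dots,q_n]=O(y^{n-j}),\qquad F_{q_n}(y)\to1.$$

By (3.4), $F(a)[q_j,\dots,q_n]=O(y^{-1/2})$. So the entries of the matrix with $j\ge1$ are bounded, and those with $j=n$ tend to $1$.

In the column $j=0$, (3.4) shows that the $n$-th entry is asymptotic to $-a^{-n}F_{q_n}(a)/(n!\,\Lambda^n)$. The last of these entries is unbounded and dominates the others. Its minor is triangular, with determinant tending to $1$. Hence $|\Delta(y)|\to\infty$. ∎

*End of the proof of Theorem 3.1.* By the renewal property, the expectation in (3.2) equals $K^n\mathcal I_0(u)$. By (2.2), the ratio of the coefficients of $\mathcal I_0$ and $\mathcal I_\phi$ tends to some $C\in(0,\infty)$. Since the coefficients are positive, $\mathcal I_0(u)/\mathcal I_\phi(u)\to C$ as $u\to\infty$. Lemmas 3.1 and 3.2 give part 3.

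The first assertion of part 2 is (3.5). If $\lambda$ is known, (3.1) gives $\mu$, and part 3 gives $\Pi$.

For part 1, note that $q\mapsto F_q(a)$ has countably many zeros. For each of them, $v\mapsto F_q(v)$ is analytic in the unit disc and equals $1$ at $0$. So the hypothesis on common zeros in Lemma 3.4 fails for only countably many $y$. Let $\mathcal E$ consist of these values and of those in Lemma 3.5, for all $d\ge1$.

If $y\notin\mathcal E$ and $\tilde\vartheta$ gives the same law, then $d=0$ in Lemma 3.4. Thus $\tilde\mu=\mu$, and $\tilde\lambda=\lambda$ by (3.1). Part 2 concludes. ∎

### 3.3. Estimation from a spike train

We give $\Theta$ the product topology, with weak convergence for $\Pi$.

**Corollary 3.1.** *Let $T_1,T_2,\dots$ be the intervals generated by an input $\vartheta$ in a compact set $\Theta_0\subset\Theta$. Let $\hat\vartheta_n$ minimize over $\vartheta'\in\Theta_0$ the quantity*

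$$\sum_{k\ge1}2^{-k}\Big|\frac1n\sum_{j=1}^ne^{-kT_j}-\mathcal L_{\vartheta'}(k)\Big|.$$

*If $y\notin\mathcal E$, or if $\lambda$ is constant on $\Theta_0$, then $\hat\vartheta_n\to\vartheta$ almost surely.*

*Proof.* Each $\phi(k)$ is continuous in $\vartheta'$, and $W_\phi(n+1)\ge n!$. By (2.3) and dominated convergence, $\mathcal L_{\vartheta'}(k)$ is continuous in $\vartheta'$. By the law of large numbers, every limit point of $\hat\vartheta_n$ has the same transform as $\vartheta$ at the positive integers. It therefore gives $T$ the same law, and Theorem 3.1 applies. ∎

## 4. Stein's model and its inverse first passage time problem

### 4.1. Uniqueness and non-uniqueness

**Theorem 4.1.** *Let $z>0$, and let $\psi\in\mathbf N$ satisfy one of the following conditions:*

- *(a) $\psi(u)/(u\log u)\to\infty$ as $u\to\infty$;*
- *(b) $\sigma=0$ and $\Pi$ is finite.*

*Then no other element of $\mathbf N$ gives $T$ the same law.*

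Condition (a) holds if $\sigma>0$. It also holds if $\liminf_{r\downarrow0}r^\alpha\overline\Pi(r)>0$ for some $\alpha>1$. In particular, every input with a finite jump measure is covered. Nothing is assumed about the competing input.

Without leak no condition would be needed, since $-z^{-1}\log\mathcal L$ is then the inverse function of $\psi$. With a leak, the situation is different.

**Theorem 4.2.** *Let $\psi(u)=u-\frac12\sqrt u$, that is, a constant current together with a $1/2$-stable inhibition. For every sufficiently large $z$, infinitely many elements of $\mathbf N$ give $T$ the same law as $\psi$. They can be chosen with the same current, and with Lévy densities between $1/2$ and $3/2$ times that of $\psi$.*

The proof is in Appendix A.

### 4.2. Proof of Theorem 4.1

Define

$$w(u)=\exp\Big(-\int_1^u\frac{\psi(v)}{v}\,dv\Big),\qquad Kf(u)=e^{zu}\,\mathbb E\big[f(ue^T);T<\infty\big].$$

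By convexity, $\psi(u)/u$ is nondecreasing, and it is positive for large $u$. So $w$ is eventually decreasing and decays at least exponentially. The first assertion of the next lemma is classical, see [16, 9, 12].

**Lemma 4.1.** *We have $Kw=w$, and for $q>0$*

$$\mathcal L(q)=\frac{\int_0^\infty u^{q-1}e^{-zu}w(u)\,du}{\int_0^\infty u^{q-1}w(u)\,du}.\tag{4.1}$$

*Moreover, $K^n(f\mathbf 1_{(0,m]})\to0$ pointwise for every continuous $f$ on $(0,\infty)$ and every $m<\infty$.*

*Proof.* Since $e^tX_t=-z+\int_0^te^s\,dL_s$, the process $\exp(ue^tX_t)\,w(ue^t)$ is a martingale. Up to time $T$ it is at most $w(ue^t)$, which is bounded and tends to $0$. Optional stopping gives $Kw=w$. Taking Mellin transforms gives (4.1).

The measure $K^n(u,\cdot)$ is carried by $[u,\infty)$. For $m\ge u$, its mass on $[u,m]$ is at most

$$e^{zmn}\,\mathbb P\big(S_n\le\log(m/u)\big)\le(m/u)^q\big(e^{zm}\mathcal L(q)\big)^n.$$

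Since $T>0$, this tends to $0$ if $q$ is large enough. ∎

From now on, $\tilde\psi\in\mathbf N$ gives $T$ the same law as $\psi$, so that $K\tilde w=\tilde w$. Put $h=\tilde w/w$. By Lemmas 3.1 and 4.1, it suffices to prove that $h$ has a finite limit at infinity. Indeed, $h$ is then constant, and $\psi-\tilde\psi=uh'/h=0$.

Consider the probability measures

$$Q_u(dt)=e^{zu}\frac{w(ue^t)}{w(u)}\,\mathbb P(T\in dt).$$

They satisfy $h(u)=\int h(ue^t)\,Q_u(dt)$. For large $u$, we have $w(ue^t)/w(u)\le e^{-t\psi(u)}$ for all $t\geq 0$, and $w(ue^t)/w(u)\ge e^{-t\psi(eu)}$ for $t\le1$. Therefore

$$Q_u\big(t>2zu/\psi(u)\big)\le e^{-zu},\qquad \mathbb P(T\le\tau)\le e^{-zu+\tau\psi(eu)}\quad(\tau\le1).\tag{4.2}$$

Use the second bound at $3u$. For large $u$ and $\tau\le1$, it gives

$$Q_u(t\le\tau)\le e^{zu}\,\mathbb P(T\le\tau)\le e^{-2zu+\tau\psi(3eu)}.\tag{4.3}$$

The last inequality also holds with $\tilde\psi$ in place of $\psi$.

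**Lemma 4.2.** *Under (a), $\tilde\psi$ also satisfies (a). Under (b), $\psi(u)-\tilde\psi(u)\to0$ as $u\to\infty$.*

*Proof.* Under (a), take $\tau=2zu/\psi(u)$. For large $u$, (4.2) and (4.3) give $\frac12\le e^{-2zu+\tau\tilde\psi(3eu)}$. Hence $\tilde\psi(3eu)\ge\psi(u)/2$.

Under (b), write $\psi(u)=cu-j(u)$, where $c>0$ and $j$ increases to the total mass $\nu$ of $\Pi$. Then $T\ge t_*:=\log(1+z/c)$, and $\mathbb P(T=t_*)=e^{-\nu t_*}$. For large $u$, the equation $K\tilde w=\tilde w$ yields

$$e^{-\nu t_*}\tilde w(ue^{t_*})\le e^{-zu}\tilde w(u)\le\tilde w(ue^{t_*}),$$

that is,

$$zu-\nu t_*\le\int_0^{t_*}\tilde\psi(ue^t)\,dt\le zu.$$

It follows that $\tilde\psi(u)/u\to c$. So $\tilde\psi(u)=cu-\tilde j(u)$, where $\tilde j$ is the exponent of a driftless subordinator, and the lower bound shows that $\tilde j$ is bounded. Computing $\mathbb P(T=t_*)$ in the second model gives $\tilde j(\infty)=\nu$. ∎

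Let $G(t)=\log h(e^t)$, so that $G'(t)=(\psi-\tilde\psi)(e^t)$. For large $t$, set

$$\epsilon(t)=\frac{2ze^t}{\min\big(\psi(e^t),\tilde\psi(e^t)\big)}.$$

This function is nonincreasing. Under (a), $t\epsilon(t)\to0$.

**Lemma 4.3.** *For every $\delta>0$ there is $t_0$ such that every sufficiently large $t$ is within $\epsilon(t/2)$ of a point where $|G-G(t_0)|\le\delta$.*

*Proof.* Since $\psi(u)=O(u^2)$, (4.3) provides $\eta>0$ such that $Q_u(t\le\eta/u)\le e^{-zu}$ for large $u$. With (4.2), we see that $Q_u$ gives mass at least $1-2e^{-zu}$ to $[\eta/u,\epsilon(\log u)]$. So there is $u'$ with

$$u+\eta\le u'\le ue^{\epsilon(\log u)},\qquad h(u')\le\frac{h(u)}{1-2e^{-zu}}.$$

Iterate this construction from $u_0=e^{t_0}$. We obtain points $t_k=\log u_k\uparrow\infty$ with $t_{k+1}-t_k\le\epsilon(t_k)$ and

$$G(t_k)-G(t_0)\le-\sum_{i\ge0}\log\big(1-2e^{-z(u_0+i\eta)}\big).$$

The right-hand side is at most $\delta$ when $t_0$ is large.

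Exchanging the two inputs gives a second sequence with the same bound on the gaps, along which $G-G(t_0)\ge-\delta$. Every large $t$ is within $\epsilon(t/2)$ of a point of each sequence. The intermediate value theorem concludes. ∎

*End of the proof of Theorem 4.1.* Let $\delta$ and $t_0$ be as in Lemma 4.3, and put $G_0=G-G(t_0)$. We claim that

$$\limsup_{t\to\infty}|G_0(t)|\le\delta.\tag{4.4}$$

Since $\delta$ is arbitrary, this shows that $G$ has a finite limit, which is what we need. Under (b), the claim is immediate, since $G'\to0$ and $\epsilon$ is bounded.

Assume (a). Lévy exponents are analytic and $O(1+|u|^2)$ in the right half-plane. So $G_0$ is analytic in the strip $|\operatorname{Im}\zeta|<\pi/2$, and $|G_0(\zeta)|\le Ce^{2\operatorname{Re}\zeta}$ there when $\operatorname{Re}\zeta\ge0$.

For large real $t$, put $M=e^{-t}+\max_{[t-1,t+1]}|G_0|$. Consider the two half-discs of radius $1$ centered at $t$. At distance $1/t$ from the center, the harmonic measure of the circular arc is at most $2/t$. By the two-constants theorem, on the circle $|\zeta-t|=1/t$,

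$$|G_0(\zeta)|\le M\max(1,Ce^{3t})^{2/t}\le C'M.$$

Cauchy's estimate gives $|G_0'(t)|\le C'tM$. Together with Lemma 4.3 and $t\epsilon(t/2)\to0$, this yields

$$|G_0(t)|\le\delta+\kappa(t)\Big(1+\max_{[t-2,t+2]}|G_0|\Big),\qquad\kappa(t)\to0.\tag{4.5}$$

Choose $t_1$ such that (4.5) holds with $\kappa(t)\le e^{-7}$ for $t\ge t_1$. For $s\ge t_1$, the quantity

$$A_s=\sup_{t\ge t_1-2}|G_0(t)|\,e^{-3(t-s)_+}$$

is finite. By (4.5),

$$A_s\le\max_{[t_1-2,t_1]}|G_0|+\delta+1+A_s/e.$$

So $A_s$ is bounded in $s$, and $G_0$ is bounded on $[t_1,\infty)$. Now (4.5) gives (4.4). ∎

### 4.3. Example: jumps in both directions

Arbitrary excitatory amplitudes cannot be recovered. If the potential rests at the reset value and every jump carries it over the threshold, then $T$ is exponential whatever their law.

The standard shot noise model of [3, 15, 13] behaves better. In (2.4), take

$$L_t=bt+C_t-J_t,\qquad b\le0.$$

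Here $C$ is a compound Poisson process of rate $\nu>0$ with exponential jumps of mean $1/\alpha$, and $J$ is an independent driftless subordinator. The condition $b\le0$ says that the constant current alone cannot trigger a spike.

**Theorem 4.3.** *For given $z$ and $\alpha$, the law of $T$ determines $b$, $\nu$ and the Lévy measure of $J$.*

*Proof.* Let $j$ be the exponent of $J$. On $(0,\alpha)$ we have

$$\psi(u)=bu-j(u)+\frac{\nu u}{\alpha-u}.$$

Define $w$ as before, with base point $\alpha/2$. Then $w(u)=(\alpha-u)^\nu w_1(u)$, where $w_1$ is continuous and positive on $(0,\alpha]$.

The threshold can only be crossed by an upward jump. As in [3], the overshoot is then exponential and independent of $T$. Stop the martingale of Lemma 4.1 at $T\wedge t$, and let $t\uparrow\log(\alpha/u)$. The event $\{T>t\}$ contributes at most $w(ue^t)\to0$. Hence $f(u)=w(u)/(\alpha-u)$ is invariant for the kernel

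$$Kg(u)=\frac{\alpha e^{zu}}{\alpha-u}\,\mathbb E\big[g(ue^T);\,ue^T<\alpha\big].$$

The prefactor is bounded on $(0,m]$ for $m<\alpha$, so the last assertion of Lemma 4.1 holds with the same proof.

For a second input with the same law, $\tilde f/f=(\alpha-u)^{\tilde\nu-\nu}\tilde w_1/w_1$. Exchanging the inputs if necessary, this ratio has a finite limit at $\alpha$. By Lemma 3.1 it is constant, so $\tilde\psi=\psi$ on $(0,\alpha)$. The pole at $\alpha$ gives $\nu$. Analytic continuation then gives $bu-j(u)$ on $(0,\infty)$. ∎

## 5. Conclusions

On the modeling side, the results give a precise meaning to the idea that inter-spike intervals encode the input. In the Jacobi model, and in Stein's model with a finite inhibitory rate, the spike times retain the full distribution of the inhibitory amplitudes. This holds even though each interval sums the effect of a random number of unobserved jumps. Nonparametric estimation of this distribution from spike times alone is therefore a well-defined problem.

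On the mathematical side, the inverse problem reduces to a Liouville property for a kernel built from the passage time law. The property can fail within the class of Lévy inputs, and Theorem 4.2 shows how: the leak can hide perturbations that are asymptotically periodic in the logarithm of the jump size.

Several questions remain open. We do not know whether the set $\mathcal E$ in Theorem 3.1 is always empty. We have not classified the inputs that satisfy neither condition of Theorem 4.1. We also prove no rate of convergence for the estimator of Corollary 3.1.

## Appendix A. Proof of Theorem 4.2

Put $B=\sqrt{1+z}\ge2$ and $d=1-1/B\in[\frac12,1)$, and let $\Sigma=\{s\ne0:|\arg s|<\pi/3\}$. Up to a constant factor, $w(u)=e^{\sqrt u-u}$. We construct further solutions of $Kf=f$, and then check that they come from Lévy processes. In Steps 1 and 2, the constants do not depend on $B$.

**Step 1: the law of $T$.** By (4.1),

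$$\mathcal L(q)=B^{-2q}\hat f(2q),\qquad \hat f(p)=\frac{H_p(1/B)}{H_p(1)},\qquad H_p(v)=\int_0^\infty s^{p-1}e^{vs-s^2}ds.$$

The function $\hat f$ is the Laplace transform of the passage time $\tau$ from $1/B$ to $1$ for the Gaussian Ornstein–Uhlenbeck process with generator $2\partial_v^2-v\partial_v$. Thus $T$ has the law of $2\log B+2\tau$. The function $H_p(v)/\Gamma(p)$ is entire in $p$, and its zeros are real and negative [1].

Write $p=2\kappa^2$. The function $g(v)=e^{-v^2/8}H_p(v)$ satisfies

$$g''=\Big(\kappa^2+\frac{v^2}{16}-\frac14\Big)g,\qquad\frac{g'(0)}{g(0)}=\frac{\Gamma(\kappa^2+\frac12)}{\Gamma(\kappa^2)}.$$

Fix $\eta>0$, and let $\kappa\to\infty$ with $|\arg\kappa|\le\pi/2-\eta$. Stirling's formula gives $g'(0)/g(0)=\kappa+O(1/|\kappa|)$. Gronwall's lemma then gives $g(v)=g(0)e^{\kappa v}(1+O(1/|\kappa|))$, uniformly on $[0,1]$. Hence

$$|\hat f(2\kappa^2)|\le C_\eta|e^{-d\kappa}|,\qquad|\arg\kappa|\le\pi/2-\eta.\tag{A.1}$$

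By Laplace inversion, the density $f$ of $\tau$ extends analytically to $\Sigma$. To bound it, take $\eta=\pi/20$ and integrate along the two rays

$$\kappa=\frac{d}{4t}+xe^{\pm i(\pi/2-\eta)},\qquad x\ge0.$$

They lie in the sector of (A.1). On them,

$$2t\kappa^2-d\kappa=2t\Big(\kappa-\frac d{4t}\Big)^2-\frac{d^2}{8t},$$

and the first term on the right has real part at most $-c|t|x^2$. This gives

$$|f(t)|\le C\big(|t|^{-1}+|t|^{-3/2}\big)\,\big|e^{-d^2/(8t)}\big|,\qquad t\in\Sigma.\tag{A.2}$$

Since $\hat f$ is analytic near $0$, a shift of the contour also shows that $f$ decays exponentially at infinity in $\Sigma$.

**Step 2: the kernel in a sector.** The function $w(u)k(\sqrt u)$ is $K$-invariant if and only if $Pk=k$, where

$$Pk(s/B)=\int_0^\infty k(s')\,m(s,r)\,dr,\qquad m(s,r)=\frac{e^{-2sr+s'-s/B}f(t)}{s+2r}.$$

Here $t=\frac12\log(1+2r/s)$ and $s'=se^t=\sqrt{s^2+2sr}$. This follows from the definition of $K$ by the substitutions $u=s^2/B^2$ and $\tau=t$.

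These expressions remain meaningful for $s\in\Sigma$. In that case $t,s'\in\Sigma$, and

$$|s'|\ge|s|,\qquad|s'-s|\le\min\big(r,\sqrt{2|s|r}\big),\qquad|t|\le\frac r{|s|},\qquad\frac1t=\frac sr+O(1).$$

Note that

$$-2sr+sd-\frac{d^2s}{8r}=-\frac{2s}{r}\Big(r-\frac d4\Big)^2,$$

and that $\operatorname{Re}s\ge|s|/2$. So (A.2) gives, for $|s|\ge4$,

$$|m(s,r)|\le C|s|^{1/2}(1+r^{-3/2})\exp\Big(r-\frac{|s|}{r}\Big(r-\frac d4\Big)^2\Big).$$

By Laplace's method,

$$\int_0^\infty(1+r)\,|m(s,r)|\,dr\le C_0,\qquad s\in\Sigma,\ |s|\ge4.\tag{A.3}$$

For $|s|\le4$, the exponential factor in $m$ is bounded. Moreover $dt=dr/(s+2r)$ points into $\Sigma$, so that $\int|f(t)|\,|dt|\le C$. Thus $\int|m(s,r)|\,dr\le C$ on all of $\Sigma$.

It follows that $P$ maps bounded analytic functions on $\Sigma\cap\{|s|>R\}$ to bounded analytic functions on $\Sigma\cap\{|s|>R/B\}$. Also $P1=1$, first on the half-line and then on $\Sigma$ by analytic continuation.

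**Step 3: invariant functions.** Fix $B>C_0$. For an integer $j\ge1$, let

$$e_j(s)=\cos\Big(\frac{2\pi j\log s}{\log B}\Big).$$

This function is bounded on $\Sigma$ and satisfies $e_j(s/B)=e_j(s)$ and $|e_j(s')-e_j(s)|\le C_jr/|s|$. By (A.3), $Pe_j-e_j=O(1/|s|)$.

Consider the analytic functions on $\Sigma\cap\{|s|>4\}$ with finite norm $\sup|sk(s)|$. By (A.3), $P$ has norm at most $C_0/B<1$ on this space. Therefore

$$k_j=e_j+\sum_{n\ge0}P^n(Pe_j-e_j)$$

satisfies $Pk_j=k_j$ and $k_j=e_j+O(1/|s|)$. The equation $Pk_j=k_j$ extends $k_j$ analytically to all of $\Sigma$.

The real span $\mathcal V$ of the $k_j$ is infinite-dimensional and contains no nonzero constant. Its elements are real on $(0,\infty)$. They are bounded there, since $P$ is a Markov kernel on the half-line that moves each point up by a factor of at least $B$. In $\Sigma$ they are $O(|s|^{-\gamma_0})$ near $0$, with $\gamma_0$ independent of the element, by iterating the bound of Step 2.

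**Step 4: behavior at the origin.** For $k\in\mathcal V$, put $F(u)=w(u)k(\sqrt u)$. Suppose that $F(u)=O(u^\alpha)$ as $u\downarrow0$ for all $k$ in a subspace of finite codimension. This is true for $\alpha=0$. Then

$$N(q)=\int_0^\infty u^{q-1}(1-e^{-zu})F(u)\,du$$

is analytic for $\operatorname{Re}q>-\alpha-1$, and bounded in closed vertical strips of this half-plane.

Since $KF=F$, the Mellin transform of $e^{-zu}F(u)$ equals $N\mathcal L/(1-\mathcal L)$ for $\operatorname{Re}q>0$. By (A.1), the meromorphic function $\mathcal L/(1-\mathcal L)$ is $O(e^{-c\sqrt{|q|}})$ at infinity in each vertical strip. In particular, it has finitely many poles in each strip.

Move the inversion contour to a line $\operatorname{Re}q=-\alpha'$ free of poles, with $\alpha+\frac12<\alpha'<\alpha+1$. The residues vanish under finitely many further linear conditions on $k$, and then $F(u)=O(u^{\alpha'})$. By induction, for every $n$ there is a nonzero $k\in\mathcal V$ with $k(s)=O(s^n)$ as $s\downarrow0$.

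Let $\theta_1=0.32\pi$. Apply the Phragmén–Lindelöf principle on $\{|s|\le1,\ 0\le\arg s\le\theta_1\}$ to

$$k(s)\,s^{-n}\exp\Big(-i\,\frac{n+\gamma_0}{2\theta_1}\log^2s\Big),$$

and use the symmetry $k(\bar s)=\overline{k(s)}$. We obtain

$$|k(s)|\le C|s|^{\,n-(n+\gamma_0)|\arg s|/\theta_1}.$$

For $n$ large, it follows that $h(u)=k(\sqrt u)$ satisfies

$$|h(u)|\le C\min(1,|u|^{1/2}),\qquad|\arg u|\le0.6\pi.$$

**Step 5: the new inputs.** For small $\varepsilon>0$, put

$$\tilde w=(1+\varepsilon h)\,w,\qquad\tilde\psi=-\frac{u\tilde w'}{\tilde w}=\psi-u\chi,\qquad\chi=\frac{\varepsilon h'}{1+\varepsilon h}.$$

By Cauchy's estimates, $|\chi(u)|\le C\varepsilon|u|^{-1/2}$ for $|\arg u|\le0.55\pi$. Laplace inversion along the boundary of this sector shows that $\chi$ is the Laplace transform of a real function $\varphi$ with

$$|\varphi(r)|+r|\varphi'(r)|\le C\varepsilon r^{-1/2}.$$

Consequently

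$$\tilde\psi(u)=u-u\int_0^\infty e^{-ur}\Big(\frac1{2\sqrt{\pi r}}+\varphi(r)\Big)dr.$$

For small $\varepsilon$, the function in parentheses is the tail of a Lévy measure. Its density lies between $1/2$ and $3/2$ times $r^{-3/2}/(4\sqrt\pi)$, which is the Lévy density of $\psi$. So $\tilde\psi\in\mathbf N$.

Finally, $K\tilde w=\tilde w$, where $K$ is built from the original law of $T$. Taking Mellin transforms and comparing with (4.1) for $\tilde\psi$, we get $\tilde{\mathcal L}=\mathcal L$. Since $h$ is not constant, different values of $\varepsilon$ give different inputs. ∎
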